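\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hh}{\mathcal{H}_{bac}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nt}{\mathcal{N}_{\tau}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tac}{\tau_{ac}}
\newcommand{\tco}{\tau_{co}}
\newcommand{\nn}[1]{\lVert #1\rVert}
\newcommand{\dm}{\,d\mu}

\title[A short proof of the gap theorem]{A short proof of the gap theorem for groups of bi-absolutely continuous homeomorphisms}
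\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homeomorphisms of a compact metric space that preserve the null sets of a finite Borel measure form a Polish group, under a topology $\tac$ that goes back to Solecki. For compact manifolds with an Oxtoby--Ulam measure, and for two families of measures on the Cantor space, de la Nuez Gonz\'alez proved that a separable group topology strictly refining the compact-open topology must refine $\tac$. In particular, no group topology lies strictly between the two.

We give a short proof of the whole theorem. The martingale construction at the centre of the original argument is replaced by the choice of a minimizer in a compact semigroup of multiplication operators. From the theory of manifolds we need only the Oxtoby--Ulam theorem for the cube and the Edwards--Kirby fragmentation theorem.
\end{abstract}

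\maketitle

\section{Introduction}

\begin{definition}
Let $X$ be a compact metric space, $\HH(X)$ its homeomorphism group and $\mu$ a finite Borel measure on $X$. For $g\in\HH(X)$ put $g^{*}\mu(A):=\mu(g(A))$. Call $g$ \emph{bi-absolutely continuous} if $g^{*}\mu$ and $\mu$ have the same null sets, and in that case put $\D(g):=dg^{*}\mu/d\mu$. The group of all such $g$ is denoted by $\hh(X,\mu)$.
\end{definition}

This group inherits the compact-open topology $\tco$ from $\HH(X)$. It also carries the finer topology $\tac$ generated by $\tco$ and the pseudo-metric
$$\rho_{ac}(g,h):=\nn{\D(g)-\D(h)}_{1}.$$
For Lebesgue measure on $[0,1]$ one has $\D(g)=|g'|$, and $\tac$ is the Polish group topology found by Solecki \cite{Sol}. The general setting was studied by de la Nuez Gonz\'alez \cite{dlN}; see also \cite{HV}. The following examples are the ones that concern us.

\begin{definition}
An \emph{OU pair} $(X,\mu)$ consists of a compact connected topological manifold $X$, possibly with boundary, and a finite Borel measure $\mu$ that has no atoms, is positive on non-empty open sets and vanishes on $\partial X$.
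\end{definition}

On the Cantor space we consider two kinds of measure. A \emph{generalized Bernoulli measure} is the infinite power of a fully supported probability measure on $\{1,\dots,r\}$, where $r\geq2$. For a countable (necessarily dense) subfield $K\subseteq\R$, the measure $\mu_{K}$ is the one whose measured algebra of clopen sets is the Fra\"iss\'e limit of the finite Boolean algebras with strictly positive $K$-valued probability measures.

\subsection*{The gap theorem}
Our purpose is to give a simpler proof of the main result of \cite{dlN}.

\begin{thmx}[de la Nuez Gonz\'alez]\label{t:main}
Let $(X,\mu)$ be an OU pair, or the Cantor space with a measure $\mu_{K}$ or a generalized Bernoulli measure. Every separable group topology $\tau$ on $\hh(X,\mu)$ with $\tco\subsetneq\tau$ satisfies $\tac\subseteq\tau$. In particular, no group topology lies strictly between $\tco$ and $\tac$.
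\end{thmx}

We keep the two-step plan of \cite{dlN}, but use none of its results. Suppose that $\tau$ refines $\tco$ and does not refine $\tac$. The first step finds, in every $\tau$-neighborhood of the identity, an element that compresses almost all of $X$ into a set of small measure. The second uses such elements and fragmentation to prove $\tau=\tco$.

The first step is the heart of \cite{dlN}, where it takes up Sections 4--6. There one spreads the distortion of an element evenly over $X$ by means of filling blocks and covering sequences, composes many such elements at rapidly decreasing scales, and bounds the logarithm of the Jacobian by a martingale. We construct nothing. The weak limits of $\sqrt{\D(g)}$, as $g\to\Id$ in $\tau$, form a compact semigroup of functions $X\to[0,1]$. An element of least integral is the indicator function of an invariant set, so it is $1$ or $0$. The value $1$ means that $\tau$ refines $\tac$, and the value $0$ gives the elements we want. Looking for an invariant idempotent in such a semigroup is Uspenskij's method for proving that a group is minimal \cite{Usp}, used also by Glasner \cite{Gla}. The quantity $\int\sqrt{\D(g)}\dm$ is the Hellinger integral, familiar from Kakutani's dichotomy \cite{Kak}.

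The second step rests, as in \cite{dlN}, on the automatic continuity arguments of Rosendal and Solecki \cite{RS}, Rosendal \cite{Ros} and Mann \cite{Man}. The idea of repairing a topological fragmentation with the Oxtoby--Ulam theorem is also taken from \cite{dlN}. We repair all the factors at once, which removes an induction, and we move balls only within charts, which removes the appeals to the annulus theorem and to the Brown--Fathi theorem. The Cantor space and the interval, for which the last part of the argument is only outlined in \cite{dlN}, are treated in full.

\subsection*{Plan of the paper}
Section \ref{s:polish} describes $\tac$ in terms of operators on $L^{2}$. Section \ref{s:properties} proves the three properties of the examples that are used later. The two steps above are prepared in Sections \ref{s:singular} and \ref{s:separable} and combined in Section \ref{s:proof}. Apart from textbook material, we quote only Facts \ref{f:OU} and \ref{f:EK}.

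\section{The Polish topology and the Koopman operators}\label{s:polish}

Throughout, $d$ is the metric on $X$, the measure is normalized so that $\mu(X)=1$, and $\G:=\hh(X,\mu)$. We put $\nn{g}_{\infty}:=\sup_{x}d(g(x),x)$ and $[a,b]:=aba^{-1}b^{-1}$. The support $\supp g$ is the closure of the set of points moved by $g$, and $\G_{U}:=\{g\in\G\mid\supp g\subseteq U\}$. For a group topology $\tau$ on $\G$, let $\Nt$ be the set of symmetric $\tau$-neighborhoods of $\Id$.

The definition of $\D$ gives the change of variables formula and the chain rule:
\begin{equation}\label{e:change}
\int(\phi\circ g)\,\D(g)\dm=\int\phi\dm,\qquad\qquad \D(gh)=(\D(g)\circ h)\,\D(h).
\end{equation}
Hence the Koopman operators
$$T_{g}\xi:=(\xi\circ g)\sqrt{\D(g)}$$
are orthogonal operators on the real Hilbert space $L^{2}:=L^{2}(X,\mu)$, and $T_{gh}=T_{h}T_{g}$. The orthogonal group $O(L^{2})$ is a Polish group in the strong operator topology, which coincides on it with the weak operator topology. The next lemma adapts the usual description of the topology on the group of nonsingular transformations \cite{DS}.

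\begin{lemma}\label{l:polish}
The homomorphism $g\mapsto(g,T_{g}^{-1})$ is a homeomorphism from $(\G,\tac)$ onto a closed subgroup of $\HH(X)\times O(L^{2})$. In particular, $\tac$ is a Polish group topology.
\end{lemma}
\begin{proof}
Let $g_{n}\to g$ in $(\G,\tco)$. Testing on continuous functions shows that $T_{g_{n}}\to T_{g}$ strongly if and only if $\sqrt{\D(g_{n})}\to\sqrt{\D(g)}$ in $L^{2}$. This is equivalent to $\rho_{ac}(g_{n},g)\to0$, because any two probability densities satisfy
$$\nn{\sqrt p-\sqrt q}_{2}^{2}\leq\nn{p-q}_{1}\leq2\nn{\sqrt p-\sqrt q}_{2}.$$
So the map is a topological embedding.

Now let $g_{n}\in\G$, with $g_{n}\to g$ in $\HH(X)$ and $T_{g_{n}}\to T$ in $O(L^{2})$. Then $\D(g_{n})=(T_{g_{n}}1)^{2}$ converges in $L^{1}$ to $\psi:=(T1)^{2}$. Passing to the limit in \eqref{e:change} gives $\int(\phi\circ g)\psi\dm=\int\phi\dm$ for all continuous $\phi$, that is, $g^{*}\mu=\psi\mu$. The same argument for the inverses gives $(g^{-1})^{*}\mu\ll\mu$. Thus $g\in\G$ and $g_{n}\to g$ in $\tac$, whence $T=T_{g}$.
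\end{proof}

\section{Three properties of $\hh(X,\mu)$}\label{s:properties}

\begin{observation}\label{o:glue}
Let $V_{1},V_{2},\dots$ be disjoint open sets, let $g_{n}\in\HH(X)$ fix every point outside $V_{n}$, and suppose that $\nn{g_{n}}_{\infty}\to0$. Then the map $\prod_{n}g_{n}$, equal to $g_{n}$ on $V_{n}$ and to $\Id$ elsewhere, is a homeomorphism. It lies in $\G$ if every $g_{n}$ does.
\end{observation}
\begin{proof}
The map is a bijection and is the uniform limit of the finite products. The last claim follows from countable additivity.
\end{proof}

\begin{definition}
An open set $C\subseteq X$ is a \emph{cell} if for every compact $L\subseteq C$ there are an open set $O$ with $L\subseteq O\subseteq C$ and an element $b\in\G_{C}$ such that the sets $b^{n}(O)$, $n\geq0$, are pairwise disjoint and their diameters tend to $0$.
\end{definition}

Elements of $\G$ map cells to cells. The following is Anderson's trick \cite{And}.

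\begin{lemma}\label{l:anderson}
If $C$ is a cell, then every $f\in\G_{C}$ is a commutator of two elements of $\G_{C}$.
\end{lemma}
\begin{proof}
Choose $O$ and $b$ for $L=\supp f$, and put $a:=\prod_{n\geq0}b^{n}fb^{-n}$. Then $\supp a\subseteq\supp b\subseteq C$ and $[a,b]=a\,(bab^{-1})^{-1}=f$.
\end{proof}

When $X$ is an arc, we use the distribution function of $\mu$ to identify $X$ with $[0,1]$ and $\mu$ with Lebesgue measure, and we take $d$ to be the usual metric.

\begin{proposition}\label{p:properties}
Every pair $(X,\mu)$ in Theorem \ref{t:main} has the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} \textup{(Ergodicity)} A Borel set that is $\G$-invariant modulo null sets is null or conull.
\item\label{P2} \textup{(Fine covers)} There is $N$ such that, for every $\epsilon>0$, the space $X$ has a finite cover by sets of diameter less than $\epsilon$ that consists of $N$ families of pairwise disjoint cells and, if $X=[0,1]$, two further sets $[0,t)$ and $(1-t,1]$.
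\item\label{P3} \textup{(Fragmentation)} For every open cover $U_{1},\dots,U_{r}$ of $X$, the set $\G_{U_{1}}\cdots\G_{U_{r}}$ is a $\tco$-neighborhood of $\Id$.
\end{enumerate}
\end{proposition}

\subsection*{Oxtoby--Ulam pairs}
We quote two classical theorems.

\begin{fact}[Oxtoby--Ulam {\cite[Theorem 2]{OU}}]\label{f:OU}
If $Q\subseteq\R^{m}$ is a closed cube and $(Q,\nu)$ is an OU pair, then there is $k\in\HH(Q)$, fixing $\partial Q$ pointwise, such that $k^{*}\nu$ is a multiple of Lebesgue measure.
\end{fact}

\begin{fact}[Edwards--Kirby {\cite[Corollaries 1.1 and 1.3]{EK}}; see {\cite[Proposition 2.3]{Man}}]\label{f:EK}
Let $U_{1},\dots,U_{r}$ be an open cover of a compact manifold $X$, possibly with boundary. Every $g\in\HH(X)$ close enough to $\Id$ can be written as $f_{1}\cdots f_{r}$, with $f_{i}\in\HH(X)$ and $\supp f_{i}\subseteq U_{i}$.
\end{fact}

\begin{proof}[Proof of Proposition \ref{p:properties} for OU pairs]
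Let $m=\dim X$. By a \emph{chart} we mean an open subset of $X$ identified with $\R^{m}$ or $\R^{m-1}\times[0,\infty)$ in such a way that $\mu$ and Lebesgue measure have the same null sets. Every point lies in a chart. Indeed, in local coordinates centred at the point, consider the cubes $[-t,t]^{m}$, or $[-t,t]^{m-1}\times[0,2t]$ for a point of $\partial X$. All but countably many have $\mu$-null boundary. Reparametrize one of these by Fact \ref{f:OU}, and identify its interior in $X$ with $\R^{m}$ or the half-space by a diffeomorphism. Note that compactly supported diffeomorphisms of a chart extend by the identity to elements of $\G$.

\ref{P1}. Let $A$ be invariant, and let $x,y$ be points of one chart, not in $\partial X$. Some compactly supported diffeomorphism of the chart agrees near $x$ with the translation taking $x$ to $y$. So $A$ cannot have Lebesgue density $1$ at $x$ and $0$ at $y$. By the density theorem, $A$ is null or conull in each chart. Since $X$ is connected, the same alternative holds in all charts.

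\ref{P2}. Every chart $E$ other than a half-line is a cell. To see this, enclose a given compact set in $O:=\{x\in E\mid|x|<R\}$ and put $p:=(2R,0,\dots,0)$, so that $R<|x-p|<3R$ on $O$. If $E$ is a half-space, then $p$ lies on its boundary, because $m\geq2$. Take for $b$ a compactly supported diffeomorphism that preserves the rays from $p$ and equals $x\mapsto p+(x-p)/3$ for $|x-p|\leq3R$.

If $X=[0,1]$, take the sets $(\frac{j-1}{q},\frac{j+1}{q})\cap[0,1]$, $0\leq j\leq q$, for large $q$, and sort those with $0<j<q$ by the parity of $j$. Otherwise no chart is a half-line. Cover $X$ by compact sets $L_{1},\dots,L_{s}$ lying in charts $E_{1},\dots,E_{s}$, and take those sets
$$E_{i}\cap\bigl(tz+(-t,t)^{m}\bigr),\qquad z\in\Z^{m},$$
that meet $L_{i}$. They are themselves charts, hence cells, and their diameters tend to $0$ uniformly with $t$. Those with a given $i$ and a given $z$ modulo $2$ are pairwise disjoint, so $N=2^{m}s$ works.

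\ref{P3}. Let $g\in\G$ be close to $\Id$, and write $g=f_{1}\cdots f_{r}$ as in Fact \ref{f:EK}. Choose $\epsilon>0$ such that the closed $\epsilon$-neighborhood of $\supp f_{i}$ lies in $U_{i}$ for each $i$. Put $h_{i}:=f_{1}\cdots f_{i}$, so that $h_{0}=\Id$ and $h_{r}=g$, and let $\nu:=\sum_{i=0}^{r}h_{i}^{*}\mu$. Note that $\nu(\partial X)=0$.

We first tile $X$, up to a $\nu$-null set, by small cubes. Cover $X$ by finitely many balls $B_{1},B_{2},\dots$ of charts, each open in $X$, of diameter less than $\epsilon$ and with $\nu$-null frontier. The sets $B_{l}\setminus(\partial X\cup\bigcup_{l'<l}\overline{B_{l'}})$ are disjoint, cover $\nu$-almost all of $X$, and can be viewed as bounded open subsets of $\R^{m}$. Divide each into maximal closed dyadic cubes, having first translated the dyadic grid so that its hyperplanes are $\nu$-null; this excludes only countably many shifts in each coordinate. We obtain cubes $Q_{1},Q_{2},\dots$ with disjoint interiors, whose diameters are less than $\epsilon$ and tend to $0$. The complement $Z$ of the union of their interiors is $\nu$-null and contains every $\partial Q_{j}$.

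By Fact \ref{f:OU}, there is a homeomorphism $k_{ij}$ of $Q_{j}$, fixing $\partial Q_{j}$ pointwise, such that $(h_{i}k_{ij})^{*}\mu$ and $\mu$ have the same null sets in $Q_{j}$. We let the choice of $k_{ij}$ depend only on $Q_{j}$ and on the restriction of $h_{i}$ to $Q_{j}$, and we choose the identity whenever it works. Extend $k_{ij}$ by the identity and put
$$h_{i}':=h_{i}\prod_{j}k_{ij}.$$
Then $h_{i}'\in\G$, since $Z$ and $h_{i}'(Z)=h_{i}(Z)$ are $\mu$-null. Also $h_{0}'=\Id$ and $h_{r}'=g$. As $h_{i}$ and $h_{i-1}$ agree outside $\supp f_{i}$, the maps $h_{i}'$ and $h_{i-1}'$ agree on $Z\setminus\supp f_{i}$ and on every cube that misses $\supp f_{i}$. Hence $g_{i}:=(h_{i-1}')^{-1}h_{i}'$ lies in $\G_{U_{i}}$, and $g=g_{1}\cdots g_{r}$.
\end{proof}

\subsection*{The Cantor space}

\begin{proof}[Proof of Proposition \ref{p:properties} for the Cantor space]
Call a non-empty clopen set $C\neq X$ a \emph{copy} if some homeomorphism $X\to C$ carries $\mu$ to the normalized restriction of $\mu$ to $C$. For a Bernoulli measure, all proper cylinders are copies. For $\mu_{K}$, all proper non-empty clopen sets are copies. Indeed, among countable Boolean algebras with a strictly positive $K$-valued probability measure, the Fra\"iss\'e limit is characterized by the property that each element $A$ has parts of every measure in $K\cap[0,\mu(A)]$. As $K$ is a field, this property survives restriction and normalization. In both cases $\mu$ has no atoms, and every clopen set is a finite disjoint union of copies.

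It follows that \emph{any two non-empty clopen sets are related by a homeomorphism that preserves null sets in both directions}. To build it, remove a point from each set, partition what remains into a sequence of copies converging to the removed point, and match the two sequences term by term.

\ref{P1}. For copies $C$ and $C'$, there is a homeomorphism $C\to C'$ that scales $\mu$ by a constant. By the preceding paragraph, applied to the complements, it extends to an element of $\G$. So for an invariant set $A$, the ratio $c:=\mu(A\cap C)/\mu(C)$ does not depend on the copy $C$. Then $\mu(A\cap B)=c\mu(B)$ for all clopen $B$, and the indicator function of $A$ equals $c$ almost everywhere.

\ref{P2}. Every open set $C$ that is not closed is a cell. Given a compact $L\subseteq C$, choose non-empty clopen sets with $L\subseteq O\subsetneq O'\subseteq C$, and distinct points $p_{\pm}\in O'\setminus O$. Partition $O'\setminus\{p_{-},p_{+}\}$ into non-empty clopen sets $O_{n}$, $n\in\Z$, with $O_{0}=O$ and $O_{n}\to p_{\pm}$ as $n\to\pm\infty$. Let $b$ map each $O_{n}$ onto $O_{n+1}$ as above and fix all other points.

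Now take a fine clopen partition of $X$ and mark two points in each piece. Deleting the first point from each piece gives one family of disjoint cells, and deleting the second gives another. So $N=2$ works.

\ref{P3}. Partition $X$ into clopen sets $A_{i}\subseteq U_{i}$, some possibly empty. An element of $\G$ close to $\Id$ preserves each $A_{i}$, so it lies in $\G_{A_{1}}\cdots\G_{A_{r}}$.
\end{proof}

\section{Almost singular elements near the identity}\label{s:singular}

In this section $X$ may be any compact metric space, and $\tau$ need not be separable.

\begin{proposition}\label{p:singular}
Assume \ref{P1}, and let $\tau$ be a group topology on $\G$ with $\tco\subseteq\tau$ and $\tac\nsubseteq\tau$. For all $\U\in\Nt$ and $\delta>0$ there are $g\in\U$ and open sets $U,U'$ such that
$$X=U\cup U',\qquad\mu(U)<\delta,\qquad\mu(g(U'))<\delta.$$
\end{proposition}
\begin{proof}
Give the set of contractions of $L^{2}$ the weak operator topology, in which it is compact and multiplication is separately continuous. Consider
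$$S:=\bigcap_{\V\in\Nt}\overline{\{T_{g}\mid g\in\V\}}.$$
This set is compact and contains the identity operator $I$. It is closed under products, since every $\V\in\Nt$ contains $\W^{2}$ for some $\W\in\Nt$. It is closed under $R\mapsto T_{h}RT_{h}^{-1}$ for $h\in\G$, since every $\V$ contains some $h^{-1}\W h$.

Let $R\in S$ and $f:=R1$. Then $f\geq0$, because $T_{g}1\geq0$ for all $g$. For continuous $\phi$ we have
$$\nn{T_{g}\phi-\phi\,T_{g}1}_{2}\leq\nn{\phi\circ g-\phi}_{\infty},$$
and the right side tends to $0$ as $g\to\Id$ in $\tau$, because $\tco\subseteq\tau$. Hence $R\phi=f\phi$. Since $R$ is a contraction, $f\leq1$ and $R$ is multiplication by $f$. Moreover, $T_{h}RT_{h}^{-1}$ is multiplication by $f\circ h$. We may therefore regard $S$ as a set of functions $X\to[0,1]$, closed under products and under $f\mapsto f\circ h$.

By compactness, some $f\in S$ minimizes $\int f\dm$. For $h\in\G$, the function $f\cdot(f\circ h)$ lies in $S$ and is at most $f$. Therefore
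$$f\cdot(f\circ h)=f\quad\text{almost everywhere.}$$
The case $h=\Id$ shows that $f$ is the indicator function of a set $A$. The general case shows that $A\subseteq h^{-1}(A)$ modulo null sets for every $h$, so that $A$ is invariant. By \ref{P1}, either $f=1$ or $f=0$.

If $f=1$, then $S=\{I\}$ by minimality. By compactness, $T_{g}\to I$ weakly, hence strongly, as $g\to\Id$ in $\tau$. The homomorphism of Lemma \ref{l:polish} is then $\tau$-continuous, and $\tac\subseteq\tau$, contrary to the hypothesis.

So $0\in S$, and some $g\in\U$ has $\langle T_{g}1,1\rangle<\delta$. For $B:=\{\D(g)\geq1\}$ we get
$$\mu(B)+\mu(g(X\setminus B))=\int\min\{1,\D(g)\}\dm\leq\int\sqrt{\D(g)}\dm=\langle T_{g}1,1\rangle<\delta.$$
Outer regularity of $\mu$ and $g^{*}\mu$ provides the open sets $U\supseteq B$ and $U'\supseteq X\setminus B$.
\end{proof}

\section{Separable topologies on $\hh(X,\mu)$}\label{s:separable}

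Fix a separable group topology $\tau$ on $\G$ and some $\U\in\Nt$. We use separability only through the fact that countably many left translates of any member of $\Nt$ cover $\G$. The first lemma is the diagonal argument of \cite{RS,Ros,Man}, which goes back to \cite{DNT}.

\begin{lemma}\label{l:diagonal}
Let $V_{1},V_{2},\dots$ be disjoint open sets and let $H_{n}\leq\G$ be subgroups such that $H_{n}$ fixes every point outside $V_{n}$ and $\sup_{g\in H_{n}}\nn{g}_{\infty}\to0$. Then there is $n$ such that $[a,c]\in\U^{8}$ for all $a,c\in H_{n}$.
\end{lemma}
\begin{proof}
Write $\G=\bigcup_{i\in\N}g_{i}\U$. We claim that if a subgroup $P\leq\G$ is an unrestricted direct product $\prod_{i\in\N}P_{i}$, then $P\cap\U^{2}$ projects onto $P_{i}$ for some $i$. If for each $i$ the projection of $P\cap g_{i}\U$ to $P_{i}$ missed an element $p_{i}$, then $(p_{i})_{i}$ would lie in no $g_{i}\U$. So some $P\cap g_{i}\U$ projects onto $P_{i}$. The claim follows, since $x^{-1}y\in P\cap\U^{2}$ for all $x,y\in P\cap g_{i}\U$.

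Reindex the groups as $H_{ij}$, with $i,j\in\N$. By Observation \ref{o:glue}, $P_{i}:=\prod_{j}H_{ij}$ and $P:=\prod_{i}P_{i}$ are subgroups of $\G$. Apply the claim to $P$ to get $i$, and then to $P_{i}$ to get $j$. Given $a,c\in H_{ij}$, choose $\tilde a\in P\cap\U^{2}$ with $P_{i}$-coordinate $a$, and $\tilde c\in P_{i}\cap\U^{2}$ with $H_{ij}$-coordinate $c$. Then $[a,c]=[a,\tilde c]=[\tilde a,\tilde c]\in\U^{8}$.
\end{proof}

\begin{lemma}\label{l:small}
There is $\delta\in(0,1)$ such that $\G_{C_{1}}\cdots\G_{C_{r}}\subseteq\U^{10}$ whenever $C_{1},\dots,C_{r}$ are disjoint cells, each of diameter at most $\delta$, with $\mu(\bigcup_{i}C_{i})\leq\delta$.
\end{lemma}
\begin{proof}
Closures are taken in the Polish topology $\tac$. Choose $\W\in\Nt$ with $\W^{2}\subseteq\U$. By Baire's theorem $\overline{\W}$ has non-empty interior, so $\overline{\U}$ is a $\tac$-neighborhood of $\Id$. Choose $\delta\in(0,1)$ such that $\overline{\U}$ contains all $g$ with $\nn{g}_{\infty}\leq\delta$ and $\rho_{ac}(g,\Id)\leq2\delta$. Given cells as in the statement, with union $C$, the group $H:=\G_{C_{1}}\cdots\G_{C_{r}}$ lies in $\overline{\U}$. Indeed, each $g\in H$ has $\nn{g}_{\infty}\leq\delta$ and $\rho_{ac}(g,\Id)\leq\mu(g(C))+\mu(C)\leq2\delta$.

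Let $f\in H$. By Lemma \ref{l:anderson}, $f=[a,c]$, where $a=a_{1}\cdots a_{r}$, $c=c_{1}\cdots c_{r}$ and $a_{i},c_{i}\in\G_{C_{i}}$. The definition of a cell gives $O_{i}$ and $b_{i}$ for the compact set $L_{i}:=\supp a_{i}\cup\supp c_{i}$. Put $b:=b_{1}\cdots b_{r}\in H$, and let $n$ be given by Lemma \ref{l:diagonal} for the groups
$$H_{n}:=\G_{b^{n}(O_{1})}\cdots\G_{b^{n}(O_{r})}.$$
As $b^{n}\in\overline{\U}$, some $u\in\U$ is uniformly so close to $b^{n}$ that $u(L_{i})\subseteq b^{n}(O_{i})$ for all $i$. Then $uau^{-1}$ and $ucu^{-1}$ lie in $H_{n}$. Hence $ufu^{-1}\in\U^{8}$ and $f\in\U^{10}$.
\end{proof}

\subsection*{The ends of the interval}
The last lemma is needed only for $X=[0,1]$, where the sets $[0,t)$ and $(1-t,1]$ are not cells.

\begin{lemma}\label{l:ends}
Let $X=[0,1]$, suppose that the elements of $\U$ are increasing, and let $\delta$ be as in Lemma \ref{l:small}. Then $\G_{[0,\delta)}$ and $\G_{(1-\delta,1]}$ are contained in $\U^{40}$.
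\end{lemma}
\begin{proof}
By symmetry it suffices to consider $f\in\G_{[0,\delta)}$. Choose $x_{0}\in(0,\delta)$ with $\supp f\subseteq[0,x_{0})$, and put $x_{j+1}:=\frac12\min\{x_{j},f(x_{j}),f^{-1}(x_{j})\}$. Let $f'$ be the identity on $[x_{0},1]$ and on each $[x_{4j+4},x_{4j+3}]$, agree with $f$ at $0$ and on each $[x_{4j+2},x_{4j+1}]$, and be affine on the gaps. The choice of the $x_{j}$ makes $f'$ strictly increasing, so $f'\in\G_{[0,\delta)}$. Each of $f'$ and $(f')^{-1}f$ is the identity on a sequence of non-degenerate intervals converging to $0$. It is thus enough to prove $f\in\U^{20}$ when $f$ itself has this property.

In that case $f=\prod_{i\geq1}f_{i}$ with $f_{i}\in\G_{C_{i}}$, where $C_{1}>C_{2}>\cdots$ are open intervals in $(0,\delta)$ that have disjoint closures and converge to $0$. For every $l$, Lemma \ref{l:small} gives $\prod_{i<l}f_{i}\in\U^{10}$. By Lemma \ref{l:anderson} and Observation \ref{o:glue}, the tail $F_{l}:=\prod_{i\geq l}f_{i}$ is a commutator of two elements of $\G$ that fix every point outside $\bigcup_{i\geq l}C_{i}$. It remains to find $l$ with $F_{l}\in\U^{10}$.

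Choose increasing $g_{1},g_{2},\ldots\in\G$ such that $\bigcup_{l}g_{l}\U$ contains all increasing elements of $\G$. Choose open intervals $J_{1}>J_{2}>\cdots$, with disjoint closures contained in $(0,1)$, converging to $0$ so fast that the sets
$$I_{j}:=\bigcup_{l\leq j}g_{l}^{-1}(J_{j})$$
are pairwise disjoint and $I_{j}\subseteq(0,1/j)$. Partition the positive integers into infinite sets $M_{1},M_{2},\dots$, and let $H_{n}$ consist of the elements of $\G$ that fix every point outside $\bigcup_{j\in M_{n}}I_{j}$. Since $\min M_{n}\to\infty$, Lemma \ref{l:diagonal} applies and gives an index $n$. Write $M_{n}=\{j_{1}<j_{2}<\cdots\}$.

Let $k\in\G$ be the increasing map that sends each $C_{i}$ affinely onto $J_{j_{i}}$ and is affine on the gaps. Write $k=g_{l}u$ with $u\in\U$. For $i\geq l$ we have $j_{i}\geq l$, and so
$$u(C_{i})=g_{l}^{-1}(J_{j_{i}})\subseteq I_{j_{i}}.$$
Hence $uF_{l}u^{-1}$ is a commutator of two elements of $H_{n}$, and $F_{l}\in\U^{10}$.
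\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\tau$ be a separable group topology on $\G$ with $\tco\subseteq\tau$ and $\tac\nsubseteq\tau$. We show that every $\V\in\Nt$ is a $\tco$-neighborhood of $\Id$, so that $\tau=\tco$.

With $N$ as in \ref{P2}, choose $\U\in\Nt$ such that $\U^{22N+80}\subseteq\V$. If $X=[0,1]$, we may take $\U$ to consist of increasing maps, since $\tco\subseteq\tau$. Let $\delta$ be given by Lemma \ref{l:small}, and let $g\in\U$ and $U,U'$ be given by Proposition \ref{p:singular}. Take a cover as in \ref{P2} so fine that each member $C$ lies in $U$ or in $U'$, and both $C$ and $g(C)$ have diameter less than $\delta$.

Split each of the $N$ families of cells into the subfamily $\mathcal F$ of those contained in $U$ and the subfamily $\mathcal F'$ of the others, which are contained in $U'$. Since $\mu(U)<\delta$ and $\mu(g(U'))<\delta$, Lemma \ref{l:small} applies both to $\mathcal F$ and to $\{g(C)\mid C\in\mathcal F'\}$. It gives
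$$\prod_{C\in\mathcal F}\G_{C}\subseteq\U^{10},\qquad\qquad\prod_{C\in\mathcal F'}\G_{C}=g^{-1}\Bigl(\prod_{C\in\mathcal F'}\G_{g(C)}\Bigr)g\subseteq\U^{12}.$$
If $X=[0,1]$, the groups of the two end intervals lie in $\U^{40}$ by Lemma \ref{l:ends}. List the members of the cover as $U_{1},\dots,U_{r}$, one subfamily after another, with the end intervals, if any, last. Then
$$\G_{U_{1}}\cdots\G_{U_{r}}\subseteq\U^{22N+80}\subseteq\V,$$
and the left side is a $\tco$-neighborhood of $\Id$ by \ref{P3}. This proves the first assertion.

The second assertion follows, because $\tac$ is separable by Lemma \ref{l:polish}, and hence so is every coarser topology.
\end{proof}

\end{document}
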